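\documentclass[11pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{amssymb}
\usepackage{amsthm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\DeclareMathOperator{\dom}{dom}
\newcommand{\RCA}{\ensuremath{\mathbf{RCA_0}}}
\newcommand{\Pmax}{\ensuremath{\Pi^1_1\text{-}\mathrm{MAX}}}
\newcommand{\fM}{\mathfrak{M}}
\newcommand{\res}{{\upharpoonright}}

\begin{document}

\title{On Encoding Sets by Iterated Limits}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of Towsner's theorem that any subset of a countable model of $\RCA+I\Sigma_n$ is an $n$-fold limit in some extension which has the same numbers and still satisfies $\RCA+I\Sigma_n$. The proof forces with finite labelings of a forest, subject to a constraint between parent and child. From this we recover his result that the $\Pi^1_2$ sentences which are $\Pi^1_1$ conservative over $\RCA+I\Sigma_n$ form a $\Pi_2$ complete set.
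\end{abstract}

\maketitle

\section{Introduction}

A standard way to show that a principle of reverse mathematics has no new arithmetic consequences is to add sets to a nonstandard model without destroying induction. It is therefore natural to ask how much information the new sets can carry. A set which satisfies $\Sigma_n$ induction cannot define a proper cut by a $\Sigma_n$ formula. Towsner \cite{towsner} proved that one level higher there is no restriction at all: every subset of a countable model of $\RCA+I\Sigma_n$ can be made the $n$-fold limit of a new set, and hence $\Delta_{n+1}$, while $I\Sigma_n$ is preserved. He concluded that $\Pmax(\RCA+I\Sigma_n)$, the set of $\Pi^1_2$ sentences $\Pi^1_1$ conservative over this theory, is $\Pi_2$ complete, which settled a question of Yokoyama \cite{yokoyama}. Fiori-Carones, Ko{\l}odziejczyk, Wong, and Yokoyama \cite{fkwy} later used the same encoding theorem to obtain $\Pi_2$ completeness for the collection schemes.

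The case $n=1$ has been revisited by Dorais \cite{dorais}, who outlined the forcing argument, and by Belanger \cite[Appendix B]{belanger}, who gave a new proof through Friedberg jump inversion. Belanger observes that one step of his construction does not preserve $I\Sigma_2$. For general $n$ we know of no earlier proof besides Towsner's. There a condition records values of the new set and moduli of convergence, and the values of the intermediate limits have to be recovered from these. This calls for realization and coherence requirements involving all lower levels, a hierarchy of extension relations, an amalgamation lemma, and an analysis of the forcing relation along that hierarchy.

In this paper we give a shorter proof, the same for every $n\geq 1$. Our conditions record the values of the intermediate limits directly. Consistency then becomes a constraint on pairs of adjacent nodes in a forest, and two compatible conditions are amalgamated by taking their union. One induction on formulas does the rest. We use a single ordering and ordinary genericity, and never need to define a forcing relation.

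The forcing is a recasting of Towsner's. The use of moduli at every level is his, as is the idea that formulas of low complexity should be settled by the low levels of a condition. The final minimization is the usual argument for preserving induction, as in \cite{cjs,towsner}. Labeled trees have long been used to control quantifier complexity: our Lemma \ref{local} plays the part of Steel's retagging lemma \cite{steel}, and is especially close to the rank lemma for Miller's $\alpha$-forcing \cite{miller}.

\section{Definitions}

We use the language of second-order arithmetic and the theory \RCA{} as presented in \cite{simpson}. Structures are written $\fM=(M,\mathcal{M})$ with $\mathcal{M}\subseteq\mathcal{P}(M)$, and $\mathbb{N}$ denotes the standard numbers. Throughout, $n\geq 1$ is standard. The classes $\Sigma_i,\Pi_i,\Delta_i$ and the scheme $I\Sigma_n$ allow both number and set parameters. A set or function is \emph{$M$-finite} if it is coded by an element of $M$, and we identify it with its code. In a model of \RCA{}, bounded $\Delta_1$ sets are $M$-finite, and the $\Delta_1$ relations are closed under connectives and bounded quantifiers.

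\begin{definition}
A structure $(M,\mathcal{M})$ is \emph{countable} if both $M$ and $\mathcal{M}$ are. Its \emph{$\omega$-extensions} are the structures $(M,\mathcal{M}')$ with $\mathcal{M}\subseteq\mathcal{M}'$.
\end{definition}

\begin{definition}
For a theory $T$, let $\Pmax(T)$ consist of those $\Pi^1_2$ sentences $\sigma$ such that every $\Pi^1_1$ consequence of $T+\sigma$ is provable in $T$.
\end{definition}

We need two standard facts. The first lets us ignore comprehension when adding a set.

\begin{theorem}[Friedman \cite{friedman}]\label{closure}
Suppose $(M,\mathcal{N})$ satisfies the basic axioms of arithmetic and $I\Sigma_n$, and let $\mathcal{M}'$ be the family of its $\Delta_1$ definable subsets of $M$. Then $(M,\mathcal{M}')\vDash\RCA+I\Sigma_n$.
\end{theorem}

For $n=1$ see \cite[Lemma IX.1.8]{simpson}. The proof there translates $\Sigma_1$ formulas with parameters in $\mathcal{M}'$ into $\Sigma_1$ formulas with parameters in $\mathcal{N}$, and this translation also preserves the class $\Sigma_n$.

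The second fact is that $I\Sigma_n$ is equivalent to the least number principle for $\Sigma_n$ formulas. This is due to Paris and Kirby, and the proof in \cite[Theorem I.2.4]{hp} is unaffected by set parameters.

\section{Sets as Iterated Limits}

Let $(\cdot,\cdot):M^2\to M$ be the usual bijective pairing function.

\begin{definition}
For $X,Y\subseteq M$, write $\lim X=Y$ if for every $a$ there is a $d$ such that
\[(a,t)\in X\iff a\in Y\qquad\text{for all }t\geq d.\]
If $\lim$ can be applied $n$ times in succession starting from $X$, we call $X$ \emph{$n$-convergent} and write $\lim^nX$ for the result.
\end{definition}

\begin{theorem}[{Towsner \cite[Theorem 3.3]{towsner}}]\label{main}
For every countable $\fM=(M,\mathcal{M})\vDash\RCA+I\Sigma_n$ and every $W\subseteq M$, some $\omega$-extension of $\fM$ satisfies $\RCA+I\Sigma_n$ and contains a set $S$ with $\lim^nS=W$.
\end{theorem}

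We will build $S,\lim S,\ldots,\lim^nS$ together, as levels $0,1,\ldots,n$ of a labeled forest. Each quantifier of a formula about $S$ will let it see one more level. A $\Sigma_n$ formula therefore sees levels $0,\ldots,n-1$, and stops just short of $W$.

Fix $\fM$ and $W$ for the rest of this section.

\subsection{The Forcing}

For each $i\leq n$ and $a\in M$ there is a \emph{node} $[i,a]$, whose \emph{level} is $i$. For $i<n$, we call $[i,(a,t)]$ the \emph{$t$-th child} of $[i+1,a]$. Every node of level less than $n$ has exactly one parent.

\begin{definition}
A \emph{condition} is an $M$-finite function $p$ which assigns to each node $u$ in its domain a \emph{color} $c^p(u)\in\{0,1\}$ and a \emph{deadline} $d^p(u)\in M$, so that:
\begin{enumerate}
\item[(C1)] if $u,v\in\dom p$ and $v$ is the $t$-th child of $u$ for some $t\geq d^p(u)$, then $c^p(v)=c^p(u)$;
\item[(C2)] if $[n,a]\in\dom p$, then $c^p([n,a])=\chi_W(a)$.
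\end{enumerate}
A condition $r$ \emph{extends} $p$ if $r\supseteq p$.
\end{definition}

Say that $p$ and $q$ \emph{clash}, written $p\perp q$, if $p\cup q$ is not a function or violates (C1). This is a $\Delta_1$ relation which does not mention $W$. If two conditions clash they have no common extension, and if they do not then their union is a condition.

For $1\leq i\leq n$, let $P_i$ be the set of conditions all of whose nodes have level less than $i$. For any condition $p$, let $p\res i\in P_i$ be its restriction to these levels. Although $\fM$ may be unable to define the set of all conditions, \emph{each $P_i$ is $\Delta_1$ in $\fM$}, since (C2) is vacuous below level $n$.

\begin{lemma}\label{local}
Let $1\leq i<n$. If a condition $p$ clashes with $q\in P_i$, then so does $p\res(i+1)$.
\end{lemma}
\begin{proof}
Each of $p,q$ is a function satisfying (C1), so the clash is witnessed by a node of $p$ and a node of $q$ which are either equal or a parent and child, in some order. The node of $q$ has level less than $i$, so the node of $p$ has level less than $i+1$.
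\end{proof}

A set of conditions is \emph{dense} if every condition has an extension in it. Only countably many sets are definable with parameters in $(\fM,W)$, so we may choose a sequence of conditions $(p_k)_{k\in\mathbb{N}}$, with $p_k\subseteq p_{k+1}$, which meets every dense definable set. Let $G$ consist of the conditions contained in some $p_k$. No two members of $G$ clash, and $G$ is closed under restriction. We also have the usual consequence of genericity:
\begin{itemize}
\item[$(*)$] If $U$ is a definable set of conditions and $G\cap U=\emptyset$, then some $p\in G$ clashes with every member of $U$.
\end{itemize}
Indeed, the conditions which either extend a member of $U$ or clash with all of them form a dense definable set, and no member of $G$ is of the first kind.

\begin{lemma}\label{total}
Let $F$ consist of a single node, or of the nodes $[0,a]$ with $a<b$ for some $b\in M$. Then $F\subseteq\dom p$ for some $p\in G$.
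\end{lemma}
\begin{proof}
We show that such conditions are dense. Given $p$, choose $d$ larger than every $t$ for which $\dom p$ contains a $t$-th child. Give each $u\in F\setminus\dom p$ the deadline $d$. Color it $\chi_W(a)$ if $u=[n,a]$, with the color of its parent if the parent is in $\dom p$, and $0$ otherwise. We consult $W$ at most once, so the result is $M$-finite, and it satisfies (C2). The new nodes lie on one level, so (C1) need only be checked between a new node and an old one. It holds for an old child by the choice of $d$, and for an old parent by the choice of color.
\end{proof}

So $\bigcup G$ gives every node $u$ a color $c(u)$ and a deadline $d(u)$. Put
\[S_i=\{a\mid c([i,a])=1\},\qquad S=S_0.\]
By (C1), for $i<n$ and $t\geq d([i+1,a])$ we have $(a,t)\in S_i$ iff $a\in S_{i+1}$. Thus $\lim S_i=S_{i+1}$. By (C2), $S_n=W$. Hence $\lim^nS=W$.

\subsection{Preserving Induction}

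The next lemma says that $\Sigma_i$ facts about $S$ have certificates in $P_i$, and that $\fM$ recognizes these certificates by a $\Sigma_i$ formula.

\begin{lemma}\label{cert}
Let $1\leq i\leq n$, and let $\phi(\vec x,X)$ be a $\Sigma_i$ formula with parameters from $\fM$. There are sets $U_{\vec x}\subseteq P_i$ such that the relation $q\in U_{\vec x}$ between $q$ and $\vec x$ is $\Sigma_i$ in $\fM$ and, for all $\vec x$,
\[\phi(\vec x,S)\iff G\cap U_{\vec x}\neq\emptyset.\]
\end{lemma}
\begin{proof}
We use induction on $i$. For $i=1$, write $\phi$ as $\exists y\,\theta(\vec x,y,X)$ with $\theta$ bounded. There is a term $b(\vec x,y)$ such that, for arbitrary $X\subseteq M$, the truth of $\theta(\vec x,y,X)$ depends only on the part of $X$ below $b(\vec x,y)$. (Take $s+1$ for an atomic formula $s\in X$, add bounds at connectives, and at a bounded quantifier substitute its bound for its variable.) Let $U_{\vec x}$ consist of those $q\in P_1$ such that, for some $y$,
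\[\forall a<b(\vec x,y)\ \ [0,a]\in\dom q\qquad\text{and}\qquad\theta\bigl(\vec x,y,\{a\mid c^q([0,a])=1\}\bigr).\]
This is a $\Sigma_1$ relation. When $q\in G$ satisfies the first clause, the second is equivalent to $\theta(\vec x,y,S)$. By Lemma \ref{total}, for each $y$ some $q\in G\cap P_1$ satisfies the first clause. This gives the required equivalence.

Now let $i<n$ and let $\phi$ be $\Sigma_{i+1}$, say $\exists y\,\neg\psi(\vec x,y,X)$ with $\psi$ a $\Sigma_i$ formula. Take sets $V_{\vec x,y}\subseteq P_i$ for $\psi$ from the inductive hypothesis, and put
\[U_{\vec x}=\{p\in P_{i+1}\mid\exists y\,\forall q\,(q\in V_{\vec x,y}\rightarrow p\perp q)\}.\]
This is a $\Sigma_{i+1}$ relation. If $p\in G\cap U_{\vec x}$ with witness $y$, then $G$ misses $V_{\vec x,y}$, so $\psi(\vec x,y,S)$ fails and $\phi(\vec x,S)$ holds. Conversely, if $\psi(\vec x,y,S)$ fails for some $y$, then $G$ misses $V_{\vec x,y}$. By $(*)$, some $p\in G$ clashes with every member of $V_{\vec x,y}$. By Lemma \ref{local} so does $p\res(i+1)$, which therefore lies in $G\cap U_{\vec x}$.
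\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
We have seen that $\lim^nS=W$. By Theorem \ref{closure}, it remains to verify the $\Sigma_n$ least number principle in $(M,\mathcal{M}\cup\{S\})$. Let $\phi(x,X)$ be a $\Sigma_n$ formula with parameters from $\fM$ such that $A=\{x\mid\phi(x,S)\}$ is nonempty, and take the sets $U_x$ of Lemma \ref{cert}. For each condition $p$, let
\[A_p=\{x\mid\exists q\,(q\in U_x\wedge p\not\perp q)\}.\]
This set is $\Sigma_n$ in $\fM$, with $p$ as a number parameter, so it is empty or has a least element.

Let $D$ be the set of conditions $r$ such that either $A_r$ is empty or $r$ extends a member of $U_{\min A_r}$. This definable set is dense. For suppose $A_p\neq\emptyset$, let $m=\min A_p$, and choose $q\in U_m$ which does not clash with $p$. Then $r=p\cup q$ is a condition and $m\in A_r\subseteq A_p$, so $r\in D$.

Take $r\in G\cap D$. If $x\in A$ then some $q\in U_x$ belongs to $G$, and so does not clash with $r$. Thus $A\subseteq A_r$, and in particular $A_r$ has a least element $m$. Since $r$ extends a member of $U_m$, we have $G\cap U_m\neq\emptyset$, that is, $m\in A$. So $m$ is the least element of $A$.
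\end{proof}

\section{\texorpdfstring{Conservation over $I\Sigma_n$}{Conservation over Sigma-n Induction}}

The completeness result follows by encoding the standard cut. This deduction is Towsner's, and we include it to make the account self-contained.

\begin{theorem}[{Towsner \cite[Theorem 4.2]{towsner}}]
For each $n\geq 1$, membership in $\Pmax(\RCA+I\Sigma_n)$ is a $\Pi_2$ complete problem.
\end{theorem}
\begin{proof}
Write $T=\RCA+I\Sigma_n$. Provability in $T$ and in $T+\sigma$ is $\Sigma_1$, so the definition of $\Pmax(T)$ is $\Pi_2$.

For hardness, given a first-order sentence $\forall x\exists y\,\theta(x,y)$ with $\theta$ bounded, we can compute the following sentence $\sigma_\theta$:
\begin{quote}
For some $n$-convergent $X$, the set $\lim^nX$ contains $0$ and is closed under successor, and each of its elements $x$ satisfies $\exists y\,\theta(x,y)$.
\end{quote}
It is $\Sigma^1_1$, and so $\Pi^1_2$ after adding a dummy quantifier. We claim that $\sigma_\theta\in\Pmax(T)$ iff $\mathbb{N}\vDash\forall x\exists y\,\theta(x,y)$.

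Suppose $\mathbb{N}\vDash\forall x\exists y\,\theta(x,y)$, and let $\tau$ be a $\Pi^1_1$ sentence not provable in $T$. Choose a countable $\fM\vDash T+\neg\tau$ and apply Theorem \ref{main} with $W=\mathbb{N}$. The resulting model of $T$ satisfies $\sigma_\theta$, since bounded formulas about standard numbers are absolute. It still satisfies $\neg\tau$, since $\Sigma^1_1$ sentences persist to $\omega$-extensions. So $T+\sigma_\theta\nvdash\tau$.

Suppose instead that $\mathbb{N}\vDash\neg\exists y\,\theta(k,y)$ for some $k\in\mathbb{N}$. Using closure under successor $k$ times, $T+\sigma_\theta$ proves $\exists y\,\theta(k,y)$. This arithmetic sentence is false, and $T$ holds in $(\mathbb{N},\mathcal{P}(\mathbb{N}))$, so $T$ does not prove it.
\end{proof}

\section{Conclusion}

The hypotheses of Theorem \ref{main} have separate roles in the proof. Countability supplies $G$. Induction beyond \RCA{} is used in the ground model only to find $\min A_p$. The set $W$ enters only through (C2), which constrains no certificate for a $\Sigma_n$ formula.

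This also shows where the argument must stop. Certificates for $\Sigma_{n+1}$ formulas would include nodes of level $n$, and recognizing them would require $W$. Correspondingly, when $M$ is nonstandard and $W=\mathbb{N}$, the set $\lim^nS$ is a $\Delta_{n+1}$ proper cut, so $I\Sigma_{n+1}$ fails in the extension however much induction $\fM$ satisfies.

\end{document}
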